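\documentclass{article}
\usepackage{amsmath,amssymb}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\D{{\cal D}}
\def\db{\bar\partial}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\begin{document}

\title{Dirac operators and the inverse spectral problem for tori in $3$- and $4$-space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We determine which complex curves of infinite genus are the spectra of smooth tori immersed into $\R^3$. For tori in $S^4$ we answer the same question for all irreducible curves.

Taimanov \cite{T} attached to a conformal immersion of $T=\C/\Lambda$ the set of Floquet multipliers of the operator
\begin{equation}\label{dirac}
\D=\begin{pmatrix}0&\partial\\-\db&0\end{pmatrix}+\begin{pmatrix}U&0\\0&\bar U\end{pmatrix}
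\end{equation}
of its Weierstrass representation. This set, the spectrum of the torus, is a complex curve $\Gamma$ in $X={\rm Hom}(\Lambda,\C^*)$, in general of infinite genus. It is a conformal invariant \cite{GS,BLPP} and determines the Willmore functional. The aim of the construction was to replace problems about tori by problems about curves. For that one has to know which curves come from tori, and this is posed as a problem in the survey \cite{T2}.

We call a curve {\it admissible} if it has two properties. First, at infinity it has the shape predicted by the Pretheorem of \cite{T}: two planes joined by handles of rapidly decreasing size. Second, it is invariant under complex conjugation and its real points are isolated. The precise definition is given in 3.1. The spectrum of every smooth potential is admissible, and we prove the following converses.

{\sl Every irreducible admissible curve is the spectrum of an operator (\ref{dirac}) with a smooth potential} (Theorem 2).

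{\sl An irreducible curve is the spectrum of a smooth conformal immersion $T\to S^4$ with trivial normal bundle if and only if it is admissible and has a real point of multiplicity at least four} (Theorem 3).

{\sl A curve of infinite genus is the spectrum of a smooth conformal immersion $T\to\R^3$ if and only if it is admissible, is invariant under $\mu\mapsto\mu^{-1}$, and at some character $p$ with values $\pm1$ one of the following holds} (Theorem 5):

{\sl a) its multiplicity is at least six;}

{\sl b) its multiplicity is four, and its only tangents are a line and the conjugate line, which may coincide;}

{\sl c) its multiplicity is four, and its unitary points contain a loop which leaves $p$ along one tangent and first returns to $p$ along another.}

The last condition is not local, and it is the one met by the Clifford torus. No bound on the energy is assumed, and the curve may have arbitrary singularities.

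For the Hill operator the spectra were characterized by Marchenko and Ostrovskii \cite{MO}. The theory of spectral curves of infinite genus for two-dimensional scalar operators is due to Krichever \cite{Kr} and to Feldman, Kn\"orrer and Trubowitz \cite{FKT}. The shape of the spectrum of (\ref{dirac}) was established by Schmidt \cite{S} and by Bohle, Pedit and Pinkall \cite{BPP}. We repeat this part only to get the rate of decay of the handles.

For curves of finite genus, potentials and surfaces are given by the theta-functional formulas of \cite{T3}. The formulas do not tell whether the potential is regular or whether the surface is immersed. Schmidt \cite{S} discovered that closedness forces a singular point of order four. He described by a singularity condition the spectra of possibly branched tori among the curves already known to be spectra of potentials, and the multiplicity condition in Theorem 3 is his. The spectral data of the Clifford torus, which involve glued points, are worked out in \cite{T4}. In \cite{BLPP} a given torus is recovered from its spectral data. In the present paper the curve is not assumed to come from a potential, and the outcome is an immersion.

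We close all distant handles, which gives a compact Riemann surface, and treat their reopening as a compact perturbation of the operator $\db$ on it. The potential is singular where a certain operator of index zero has a kernel. Because of the quaternionic symmetry this happens in codimension at least three, so a two-dimensional torus can avoid it. For tori in $\R^3$ only self-dual bundles are allowed and this count may fail. We show that its failure would lock the phases of infinitely many handles.

Two cases are not settled here: reducible curves, which always have finite genus, and the sufficiency of a)--c) for curves of finite genus.

The plan of the paper is the following. Section 2 recalls how tori are described by Dirac operators. Section 3 contains the necessary conditions. In section 4 we construct a potential from a curve, and in section 5 a torus in $S^4$. Section 6 treats real potentials, and section 7 tori in $\R^3$.

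\section{Tori and Dirac operators}

\subsection{The spectrum}

Let $U\in C^\infty(T,\C)$. The solutions of $\D\psi=0$ are preserved by the antilinear map $J\psi=(\bar\psi_2,-\bar\psi_1)$, and $J^2=-1$. A {\it Floquet function} with multiplier $\mu\in X$ is a solution with $\psi(z+\gamma)=\mu(\gamma)\psi(z)$ for $\gamma\in\Lambda$. The {\it spectrum} $\Gamma(\D)$ is the set of multipliers of nonzero Floquet functions.

Write $\mu(\gamma)=e^{a\gamma+b\bar\gamma}$. Let $\Lambda^*$ be the lattice of those $\kappa$ for which $\varepsilon_\kappa(z)=e^{\kappa z-\bar\kappa\bar z}$ is $\Lambda$-periodic. Then $X$ is $\C^2$ modulo $(a,b)\sim(a+\kappa,b-\bar\kappa)$, and $a+\bar b$ is a proper function on $X$. There are three involutions
$$
\rho\mu=\bar\mu,\qquad \sigma\mu=\mu^{-1},\qquad \tau=\rho\sigma .
$$
Thus $\rho(a,b)=(\bar b,\bar a)$ and $\sigma(a,b)=(-a,-b)$. The fixed points of $\rho$, $\sigma$, $\tau$ are called {\it real points}, {\it half-periods} and {\it unitary points}.

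The operators $e^{-az-b\bar z}\D e^{az+b\bar z}$ on $T$ form a holomorphic Fredholm family of index zero. Eliminating an invertible block reduces it locally to a holomorphic square matrix $M$ with an isomorphic kernel. At a point where the kernel has dimension $n$ one may take $M$ of size $n$ and vanishing at this point. The determinants of different reductions differ by nonvanishing factors, so they define a divisor with support $\Gamma(\D)$.

\subsection{The Weierstrass representation in $\R^3$}

Let $U$ be real. For any two solutions the form
$$
\theta(\varphi,\psi)=\varphi_1\psi_1\,dz-\varphi_2\psi_2\,d\bar z
$$
is closed. The Weierstrass formulas of \cite[section 2]{T} read
\begin{equation}\label{weier}
dx^1-i\,dx^2=i\theta(\varphi,\varphi),\qquad dx^3=\theta(\varphi,J\varphi).
\end{equation}
They define a conformal immersion with potential $U$ away from the zeros of $\varphi$. Replacing $\varphi$ by $c_1\varphi+c_2J\varphi$ rotates and rescales the surface, and all rotations and positive scalings arise in this way.

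We call $\varphi\not\equiv0$ a {\it closed spinor} if its multiplier is a half-period and the forms (\ref{weier}) have no periods on $T$. Conformal immersions $T\to\R^3$ are exactly the surfaces given by closed spinors without zeros. The spectrum of such a torus is $\Gamma(\D)$, and its Willmore energy is $4\int_T U^2\,dx\,dy$.

\subsection{Tori in $S^4$}

We use the Kodaira correspondence of quaternionic holomorphic geometry \cite{FLPP,BLPP} in the following form. Up to M\"obius transformations, the conformal immersions $T\to S^4$ with topologically trivial normal bundle are those given by triples $(\D,p,V)$. Here $p$ is a real point, and $V$ is a $J$-invariant space of Floquet functions with multiplier $p$ such that
\begin{equation}\label{jet}
V\to\C^4,\qquad \psi\mapsto(\psi_1,\psi_2,\partial\psi_1,\db\psi_2)(z)
\end{equation}
is an isomorphism for every $z$. The immersion is the quotient of two elements of a quaternionic basis of $V$, and its Willmore energy is $4\int_T|U|^2\,dx\,dy$. We call $\Gamma(\D)$ its spectrum; in \cite{BLPP} this name is given to the translate $p^{-1}\Gamma(\D)$.

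\section{The shape of the spectrum}

\subsection{Admissible curves}

For $U=0$ the spectrum consists of the lines $b=0$ and $a=0$, which meet at the points $(\kappa,0)\sim(0,\bar\kappa)$. Rescale $z$ so that the nonzero vectors of $\Lambda^*$ are longer than $20$, and put
$$
B_\kappa=\{|a-\kappa|<9,\ |b|<9\}\subset X .
$$

\begin{definition}
A closed reduced analytic curve $\Gamma\subset X$ is admissible if

1) for some $R$ it contains a graph $b=\beta_+(a)$ over $\{|a|>R,\ {\rm dist}(a,\Lambda^*)>1\}$ and a graph $a=\beta_-(b)$ over the conjugate domain, where $\beta_\pm$ are holomorphic and tend to zero at infinity;

2) for large $\kappa$ it is given in $B_\kappa$ by a holomorphic equation $F_\kappa=0$, where $F_\kappa-(a-\kappa)b\to0$ uniformly as $\kappa\to\infty$, and the value of $F_\kappa$ at its critical point near the centre is $O(|\kappa|^{-N})$ for every $N$;

3) the rest of $\Gamma$ is relatively compact;

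4) $\rho\Gamma=\Gamma$, and the real points of $\Gamma$ are isolated.

It is symmetric if $\sigma\Gamma=\Gamma$.
\end{definition}

There are no compact curves in $X$, so every component of $\Gamma$ contains one of the two graphs. If the genus of the normalization $\Sigma$ is infinite, then infinitely many of the critical values are nonzero and $\Gamma$ is irreducible. By 4), $\rho$ has no fixed points on $\Sigma$. Hence the branches at a real point come in pairs and its multiplicity is even.

\begin{lemma}\label{morse}
For large $\kappa$ an admissible curve is given in $\{|a-\kappa|,|b|<8\}$ by
$$
\xi_\kappa\eta_\kappa=-t_\kappa,\qquad \eta_\kappa=\overline{\xi_\kappa\circ\rho},
$$
where $\xi_\kappa$ is holomorphic, $\xi_\kappa-(a-\kappa)\to0$ uniformly, and $0\le t_\kappa=O(|\kappa|^{-N})$ for every $N$. If the curve is symmetric, one can also have $\xi_{-\kappa}\circ\sigma=-\xi_\kappa$.
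\end{lemma}

{\sl Proof.} The quotient $\overline{F_\kappa\circ\rho}/F_\kappa$ is holomorphic and, by the maximum principle, tends to $1$ on smaller bidiscs. Multiplication by a unit close to $1$ changes the critical value by a bounded factor. So we may assume $\overline{F_\kappa\circ\rho}=F_\kappa$, and in the symmetric case $F_{-\kappa}\circ\sigma=F_\kappa$. The critical point is then real. Translate it to the origin of coordinates $(x,y)$, so that $\rho(x,y)=(\bar y,\bar x)$. By Taylor's formula $F_\kappa=t+Ax^2+Bxy+Cy^2$ with holomorphic coefficients $A,C\to0$, $B\to1$. Put
$$
m=\tfrac12\big(B+\sqrt{B^2-4AC}\big),\quad \xi=\sqrt m\,(x+Cy/m),\quad \eta=\sqrt m\,(y+Ax/m).
$$
Then $F_\kappa=\xi\eta+t$. The real points are given by $|\xi|^2=-t$, so $t\ge0$. $\Box$

\subsection{Spectra of smooth potentials}

\begin{theorem}
For smooth $U$ the curve $\Gamma(\D)$ is admissible, the divisor of $\det M$ is reduced, and
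\begin{equation}\label{energy}
4\int_T|U|^2\,dx\,dy={\cal W}(\Gamma):=-4\,{\rm Area}(T)\lim_{a\to\infty}a\beta_+(a).
\end{equation}
\end{theorem}

{\sl Proof.} For $\psi=e^{az+b\bar z}\varphi$ the equation is $(D_0+{\cal U})\varphi=0$, where
$$
D_0={\rm diag}(\db+b,\partial+a),\qquad {\cal U}\varphi=(-\bar U\varphi_2,U\varphi_1).
$$
The vectors $(\varepsilon_\nu,0)$ and $(0,\varepsilon_\nu)$ are eigenvectors of $D_0$ with the eigenvalues $b-\bar\nu$ and $a+\nu$. The spectrum is $\rho$-invariant because of $J$. Up to $\rho$, the space $X$ is covered by three regions, in each of which we choose an orthogonal projection $\Pi$:

i) all eigenvalues have modulus at least $1$, and $\Pi=0$;

ii) $|b|<1$ and ${\rm dist}(a,\Lambda^*)>1$, and $\Pi$ projects onto $v_1=(1,0)$;

iii) $B_\kappa$, and $\Pi$ projects onto the span of $v_1$ and $v_2=(0,\varepsilon_{-\kappa})$.

Let $G$ be the inverse of $D_0$ on $\ker\Pi$, extended by zero. It has norm at most $1$ on each Sobolev space $H^N$. Let $a+\bar b\to\infty$. A fixed harmonic of $U$ couples only pairs of eigenvectors in which one of the eigenvalues tends to infinity, uniformly over the pairs. The harmonics decrease rapidly, so $G{\cal U}G\to0$ in the operator norm of $H^N$. Therefore $(G{\cal U})^2\to0$, the operators $(1+G{\cal U})^{-1}$ are uniformly bounded, and the problem reduces to
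$$
M=\Pi\big(D_0+{\cal U}(1+G{\cal U})^{-1}\big)\Pi .
$$

Thus there are no distant points of the spectrum in region i). Since ${\cal U}v_j\perp v_j$ and $G{\cal U}v_j\to0$, the diagonal entries of $M$ are $b+o(1)$ and $a-\kappa+o(1)$. In region ii) this gives a graph of multiplicity one. The function ${\cal U}(1+G{\cal U})^{-1}v_1$ is bounded in $H^N$, so its coefficient at $v_2$ is $O(|\kappa|^{-N})$. The same holds for the other off-diagonal entry, with the Sobolev weight centred at $-\kappa$. Hence in $B_\kappa$ the determinant is a product of two coordinates plus $O(|\kappa|^{-N})$. This proves 1)--3).

Every component contains one of the graphs, so the divisor is reduced. At a real point of the spectrum the kernel is $J$-invariant and has dimension at least two. Such a point is therefore singular, and 4) follows.

On the first graph $\varphi=(1+G{\cal U})^{-1}v_1$ tends to $v_1$ in $H^1$, and $\varphi_1$ has mean value $1$. By the first equation $b$ is the mean value of $\bar U\varphi_2$. By the second, $a\varphi_2=-U\varphi_1-\partial\varphi_2\to-U$. This gives (\ref{energy}). $\Box$

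\subsection{The closing point}

Let $\Gamma$ be admissible and symmetric. Its unitary points form a finite graph $\Phi$, the {\it Fermi curve}.

\begin{definition}
A half-period $p$ is a closing point of $\Gamma$ if one of the following holds:

a) ${\rm mult}_p\Gamma\ge6$;

b) ${\rm mult}_p\Gamma=4$, and the tangent cone at $p$ is, as a set, the union of a line and its image under $\rho$;

c) ${\rm mult}_p\Gamma=4$, and there is a path in $\Phi$ which begins and ends at $p$, does not meet $p$ otherwise, and has different tangent lines at its two ends.
\end{definition}

{\sl Example.} For the Clifford torus, in the parameter of \cite[6.1]{T}, we have $\Lambda^*=\frac12\Z[i]$ and the spectrum is $ab=-1/8$. The Fermi curve is the image of the circle $|a|^2=1/8$. Its four points $(\pm1\pm i)/4$ represent one half-period, and a quarter of the circle is a path as in c).

\begin{proposition}\label{necessary}
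If $U$ is real and $\D$ has a closed spinor $\varphi$ with multiplier $p$, then $\Gamma(\D)$ is symmetric and $p$ is a closing point.
\end{proposition}

{\sl Proof.} The symmetry is Proposition 4 of \cite{T}. The unitary points near $p$ correspond to the self-adjoint operators
$$
\D(k)=\D+\begin{pmatrix}0&k\\ \bar k&0\end{pmatrix},\qquad k\in\C=\R^2,
$$
acting on functions with multiplier $p$. We have $J\D(k)J^{-1}=\D(-k)$. Let $V=\ker\D(0)$ and $\dim V=2n$. The reduction to $V$ is a Hermitian matrix $M(k)$ with $M(0)=0$ and $JM(k)J^{-1}=M(-k)$. By Theorem 1, the lowest term of $\det M$ gives the multiplicity and the tangent cone of $\Gamma$. The linear part $M_1$ of $M$ satisfies
$$
(M_1(k)\psi,J\chi)=\int_T(k\psi_2\chi_2-\bar k\psi_1\chi_1)\,dx\,dy .
$$
Since $\varphi$ is closed, the block of $M_1$ on the span of $\varphi$ and $J\varphi$ vanishes.

If $n\ge3$, we have a). If $n=2$, then $\det M_1=|\det B|^2$, where $B(k)$ is the off-diagonal block. The matrix $iB$ commutes with $J$, so its determinant is a semidefinite quadratic form in $k$. We have a) if this form is zero and b) otherwise.

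Let $n=1$. Then $M=q+c$, where $q$ is scalar and even, $c$ is traceless and odd, and $c=O(|k|^3)$. So $\det M=q_2^2+O(|k|^6)$, where $q_2$ is the quadratic part of $q$. If $q_2$ is zero or semidefinite, we again have a) or b).

Suppose that $q_2$ is indefinite. Near any unitary point let $\nu$ be the number of negative eigenvalues of a local Hermitian reduction. Up to a constant it is the number of small negative eigenvalues of $\D(k)$, so its jumps are well defined. At a smooth point of $\Gamma$ the reduction is a scalar with a simple zero, and $\nu$ jumps by one. Orient each edge of $\Phi$ so that $\nu$ is greater on its left. Going around a vertex, we see that as many edges enter it as leave it.

All edges at $p$ are tangent to the two lines $q_2=0$. Away from these lines, $\nu=2$ where $q_2<0$ and $\nu=0$ where $q_2>0$. Hence along one of the lines the outgoing edges outnumber the incoming ones by four. Take the components of $\Phi\setminus\{p\}$ which approach $p$ along this line. All their vertices are balanced, so their total outflow from $p$ is zero. Therefore one of them also approaches $p$ along the other line, which is c). $\Box$

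\section{The Baker--Akhiezer function of an admissible curve}

From now on $\Gamma$ is admissible and irreducible.

\subsection{Closing the handles}

There are arbitrarily large parallelograms in the $a$-plane, centred at $0$ and of a fixed shape, whose sides stay at distance more than $8$ from $\Lambda^*$. The lift of such a contour to the first graph, together with its image under $\rho$, bounds a compact part of $\Sigma$. Fix a large contour, call this part the {\it core}, and call the lattice points outside the contour {\it far}. We assume that the core contains a path between the two graphs, all unitary points, and all points over a given $p\in X$.

For each far $\kappa$ replace the handle $\{\xi\eta=-t_\kappa,\ |\xi|,|\eta|<6\}$ by the two discs $\Delta_\kappa=\{|\xi|<6\}$ and $\Delta'_\kappa=\{|\eta|<6\}$. This is the inverse of the classical plumbing construction, and for $t_\kappa=0$ it changes nothing. Let $\chi$ be a radial cutoff function equal to $1$ for $|\xi|\le3$ and to $0$ for $|\xi|\ge4$. Extend the function $a$ from the first graph to $\Delta_\kappa$ by
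$$
\hat a=\chi\,a(\xi,0)+(1-\chi)\,a(\xi,-t_\kappa/\xi).
$$
Then $\hat a$ is a diffeomorphism of one end of the new surface onto the exterior of the contour. Its Beltrami coefficient is supported in the discs and is $O(t_\kappa)$ with all derivatives. In the chart $1/\hat a$ the complex structure therefore extends smoothly to the origin, with a Beltrami coefficient vanishing there to infinite order.

Adding this point $\infty_+$ and its image $\infty_-$ under $\rho$, we get a compact connected Riemann surface $S$ of some genus $g$. The involution $\rho$ acts on it without fixed points, and $\sigma$ acts on it if $\Gamma$ is symmetric. Near $\infty_+$ there is a holomorphic coordinate $1/\lambda$ with $\lambda/\hat a\to1$ and $d\lambda/d\xi_\kappa\to1$.

Denote by $E_\pm$ the parts of the two ends outside the discs $|\xi|<4$ and $|\eta|<4$. They are common to $S$ and $\Sigma$, and limits at $\infty_\pm$ are taken along them. We use the branch of $(a,b)$ with $b\to0$ on $E_+$ and the branch with $a\to0$ on $E_-$. These branches extend to the handles up to the {\it waists} $|\xi|=|\eta|$. Put
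$$
\ell_z=\vartheta\cdot(az+b\bar z),
$$
where $\vartheta$ is a cutoff function, invariant under the involutions, which equals $1$ outside the core and $0$ in the core off a thin collar. All points and discs chosen in the core will lie off this collar.

\subsection{Line bundles}

A {\it quaternionic} line bundle on $S$ is a holomorphic line bundle with an antiholomorphic, fibrewise antilinear lift $J$ of $\rho$ such that $J^2=-1$. Since $\rho$ has no fixed points, such bundles exist in every degree congruent to $g+1$ modulo $2$ \cite{BHH}.

A {\it datum} consists of the following:

1) a quaternionic line bundle $L$ on $S$, a holomorphic frame $e_+$ near $\infty_+$, and holomorphic frames $e_\kappa$ on $\Delta_\kappa$ with $e_\kappa/e_+\to1$ uniformly; we put $e_-=Je_+$ and $e'_\kappa=Je_\kappa$;

2) numbers $u_\kappa$ with $|u_\kappa|^2=t_\kappa$ for far $\kappa$;

3) a bounded $(0,1)$-form $\alpha$ supported in the core, with $\rho^*\alpha=\bar\alpha$;

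4) a $J$-invariant set of $n_0\ge0$ {\it gluing conditions} $\psi(R')=c\,\psi(R)$, where $(R,R')$ are disjoint pairs of points of the core with equal multipliers and $c:L_R\to L_{R'}$ are isomorphisms.

Define a line bundle ${\cal L}$ on $\Sigma$ by identifying
\begin{equation}\label{plumb}
e'_\kappa=\frac{u_\kappa}{\xi}\,e_\kappa
\end{equation}
along each waist, and give it the holomorphic structure $\db+\alpha$. The relation $\xi\eta=-|u_\kappa|^2$ shows that (\ref{plumb}) is $J$-invariant. For $z\in\C$ let $H(z)$ be the space of holomorphic sections $\psi$ of ${\cal L}$ which satisfy the gluing conditions and for which $f=e^{-\ell_z}\psi$ is bounded on $E_\pm$ in the frames $e_\pm$. It is $J$-invariant.

\begin{proposition}\label{fred}
The space $H(z)$ is isomorphic to the kernel of a Fredholm operator ${\cal P}$ of index $\deg L+1-g-n_0$, which depends smoothly on $(z,\alpha)$. For $\psi\in H(z)$ the functions $f/e_+$ and $f/e_-$ have asymptotic expansions in powers of $1/a$ and $1/b$.
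\end{proposition}

{\sl Proof.} The two branches of $\ell_z$ differ on a waist by $\kappa z-\bar\kappa\bar z$. Hence $f$ is a section of the bundle (\ref{plumb}) with $u_\kappa$ replaced by
$$
u=u_\kappa\varepsilon_{-\kappa}(z).
$$
Splitting the Laurent series on the handle, we write it uniquely as
\begin{equation}\label{laurent}
f=A(\xi)e_\kappa+B(\eta)e'_\kappa
=\Big(A+\frac u\xi B\Big)e_\kappa=\Big(B-\frac{\bar u}\eta A\Big)e'_\kappa .
\end{equation}
Here $A$ and $B$ are holomorphic in the discs, and are the Cauchy integrals of $f/e_\kappa$ over $|\xi|=5$ and of $f/e'_\kappa$ over $|\eta|=5$. Define a section $s$ of $L$ on $S\setminus\{\infty_\pm\}$ by $s=f$ outside the discs and by
$$
s=\Big(A+(1-\chi)\frac u\xi B\Big)e_\kappa\ \mbox{ on }\Delta_\kappa,\qquad
s=\Big(B-(1-\chi)\frac{\bar u}\eta A\Big)e'_\kappa\ \mbox{ on }\Delta'_\kappa .
$$
It satisfies ${\cal P}s=0$, where ${\cal P}=\db+\alpha+\db\ell_z+{\cal K}$ and
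$$
{\cal K}s=\frac u\xi\,\frac s{e'_\kappa}\Big(-\frac{t_\kappa}\xi\Big)\,\db\chi\,e_\kappa\ \mbox{ on }\Delta_\kappa,\qquad
{\cal K}s=-\frac{\bar u}\eta\,\frac s{e_\kappa}\Big(-\frac{t_\kappa}\eta\Big)\,\db\chi\,e'_\kappa\ \mbox{ on }\Delta'_\kappa .
$$
The form $\db\ell_z$ is supported in the collar.

Let ${\cal P}$ act from the $W^{1,4}$-sections on $S$ satisfying the gluing conditions to $L^4$-forms. The discs have polynomial size in a metric of $S$. So the $\kappa$-th term of ${\cal K}$ and each of its $z$-derivatives have norm $O(|\kappa|^{-N})$ as operators from $C^0$ to $L^4$. Thus ${\cal K}$ is compact on $W^{1,4}$ and smooth in $z$, and the index is given by the Riemann--Roch theorem.

If $f$ is bounded, so is $s$. Then $\db s$ is bounded off $\infty_\pm$, these singularities are removable, and $s\in W^{1,4}$. Conversely, an element of $\ker{\cal P}$ is holomorphic for $|\xi|<3$ and $|\eta|<3$, and the same formulas give a section $f$. By the Cauchy estimates ${\cal K}s$ is smooth and vanishes to infinite order at $\infty_\pm$. Hence $s$ is smooth near these points and its Taylor series there are holomorphic. $\Box$

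The limits of $f/e_\pm$ are called the {\it values} of $\psi$ at $\infty_\pm$. Let ${\cal P}_0$ be the restriction of ${\cal P}$ to the sections vanishing at $\infty_\pm$. Its index is smaller by two, and its kernel $H_0(z)$ consists of the elements of $H(z)$ with zero values.

A datum without gluing conditions may be twisted by a $\rho$-invariant divisor in the core. It may also be twisted by $\infty_++\infty_-$: use the frames $\lambda e_+$ and $\kappa e_\kappa$ and the numbers $u_\kappa\bar\kappa/\kappa$. This leaves ${\cal L}$ unchanged and allows $f$ to grow linearly.

\subsection{A vanishing lemma}

Fix a small closed disc $O$ in the core which is disjoint from $\rho O$ and from all distinguished points. Let ${\cal A}$ be the real Banach space of continuous $(0,1)$-forms on $O\cup\rho O$ with $\rho^*\alpha=\bar\alpha$, extended by zero.

\begin{lemma}\label{generic}
If ${\cal P}$ has index zero, then for all $\alpha$ outside a meagre subset of ${\cal A}$ it is invertible for every $z\in\C$. The same holds for ${\cal P}_0$.
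\end{lemma}

{\sl Proof.} Let the kernel $V$ at $(z_0,\alpha_0)$ have dimension $n>0$. Because of $J$ we have $n\ge2$. The annihilator $V'$ of the range also has dimension $n$ and consists of $L^{4/3}$-sections $w$ of $K_S\otimes L^{-1}$.

An element of $V$ which vanishes on $O$ is zero, since $\Sigma$ is connected. The same is true for $V'$. Indeed, $w$ is holomorphic, for the dual structure, outside the glued points, the points $\infty_\pm$ and the discs $|\xi|\le1$, $|\eta|\le1$. This set is connected. If $w$ vanishes on it, then $w$ annihilates the range of ${\cal K}$. Then it is holomorphic in the discs too, and $w=0$.

So each of $V$ and $V'$ has $n$ different orders of vanishing at the centre of $O$. Consequently the holomorphic differentials $sw$ span a space of dimension at least $2n-1\ge3$.

The Lyapunov--Schmidt reduction gives a smooth matrix $M(z,\alpha)$ whose zeros are the nearby points with an $n$-dimensional kernel. Its derivative in the direction $\dot\alpha$ is $(s,w)\mapsto\int\dot\alpha\wedge sw$. The complexification of ${\cal A}$ contains all continuous forms on $O$, so this derivative has real rank at least three. Hence the pairs $(z,\alpha)$ with a nonzero kernel lie in countably many submanifolds of codimension three in $\C\times{\cal A}$. Their projections to ${\cal A}$ are Fredholm maps of index $-1$, and have meagre images by the Sard--Smale theorem \cite{Sm}. $\Box$

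\subsection{The potential}

Call a datum {\it regular} if ${\cal P}$ has index two and $H_0(z)=0$ for all $z$. Then ${\cal P}$ is surjective and $H(z)$ has a unique basis $\psi_1,\psi_2$ with the values $(1,0)$ and $(0,1)$ at $(\infty_+,\infty_-)$. This is the {\it Baker--Akhiezer function}. The corresponding sections $s$ depend smoothly on $z$ in the uniform norm. By uniqueness $J\psi_1=\psi_2$ and $J\psi_2=-\psi_1$.

\begin{proposition}\label{BA}
For a regular datum there is a potential $U\in C^\infty(T,\C)$ such that $\D\psi=0$, $\psi(z+\gamma)=\mu(\gamma)\psi(z)$ for $\gamma\in\Lambda$, and $\Gamma(\D)=\Gamma$.
\end{proposition}

{\sl Proof.} Define $U$ by the first of the expansions
\begin{equation}\label{expand}
\psi_2=e^{\ell_z}\Big(-\frac Ua+O(a^{-2})\Big)e_+,\qquad
\psi_1=e^{\ell_z}\Big(\frac{\bar U}b+O(b^{-2})\Big)e_- .
\end{equation}
The second follows by applying $J$. Since $a\to0$ on $E_-$, the section $\partial\psi_2+U\psi_1$ lies in $H_0(z)$ and so vanishes. This also shows that $U$ is smooth. Applying $J$ gives $\db\psi_1=\bar U\psi_2$.

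The section $\mu(\gamma)^{-1}\psi_j(z+\gamma)$ lies in $H(z)$ and has the same values as $\psi_j(z)$, so they coincide. Hence $U$ is periodic and $\Gamma\subset\Gamma(\D)$. By Theorem 1 the two curves have the same graphs at infinity. Every component of $\Gamma(\D)$ contains one of these graphs, so $\Gamma(\D)=\Gamma$. $\Box$

\begin{theorem}
An irreducible curve in $X$ is the spectrum of an operator (\ref{dirac}) with a smooth potential if and only if it is admissible.
\end{theorem}

{\sl Proof.} Necessity is Theorem 1. Conversely, take $L$ of degree $g+1$, $u_\kappa=\sqrt{t_\kappa}$ and no gluing conditions. By Lemma \ref{generic} the datum is regular for generic $\alpha$, and Proposition \ref{BA} applies. $\Box$

\section{The spectra of tori in the four-sphere}

\begin{theorem}
An irreducible curve $\Gamma\subset X$ is the spectrum of a smooth conformal immersion $T\to S^4$ with trivial normal bundle if and only if it is admissible and has a real point $p$ of multiplicity at least four.
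\end{theorem}

{\sl Proof.} For an immersion the kernel at $p$ has dimension at least four. So $\det M$ vanishes to order at least four, and Theorem 1 gives the necessity.

Conversely, either there are points $P_1,P_2\in\Sigma$ over $p$ with $P_2\ne P_1,\rho P_1$, or there is a point $P_1=P_2$ over $p$ at which $d\mu=0$. In both cases the functions $\mu(\gamma)-p(\gamma)$ vanish on the divisor
$$
Z=P_1+P_2+\rho P_1+\rho P_2 .
$$
Take the datum from the proof of Theorem 2. Its twist by $\infty_++\infty_--Z$ has index zero. By Lemma \ref{generic} we can choose $\alpha$ so that the datum is regular and its twist has no sections for any $z$.

Applying to $\psi$ the linear functionals on the four-dimensional space ${\cal L}/{\cal L}(-Z)$, we obtain a $J$-invariant space $V$ of Floquet functions with multiplier $p$. For fixed $z$ the sections $\psi_1,\psi_2,\partial\psi_1,\db\psi_2$ are linearly independent, as their leading terms show, and after division by $e^{\ell_z}$ they grow at most linearly. So no nontrivial combination of them vanishes on $Z$. This means that (\ref{jet}) is an isomorphism, and $(\D,p,V)$ defines an immersion. $\Box$

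\section{Real potentials}

In this section and the next one $\Gamma$ is symmetric and of infinite genus. As in the finite gap theory \cite{VN,T3}, real potentials will come from self-dual bundles.

\subsection{Self-dual data}

Let $\pi:S\to C=S/\sigma$. The involution $\rho$ gives $C$ a real structure. Its real points form ovals, and they are the images of the fixed points of $\tau$.

If a closing point of type c) is given, we mark some points on these ovals. The edges of the path in c) lift to $\tau$-fixed arcs in $\Sigma$. Let $P_1$ and $P_2$ be the initial and the final point. The branches at $P_j$ and at $\sigma P_j=\rho P_j$ have the same tangent, so the four points $P_j,\sigma P_j$ are distinct. The path gives a chain of ovals $C_1\ni\pi P_1,\dots,C_m\ni\pi P_2$ in which the images of consecutive ovals in $X/\sigma$ meet away from $p$. Take a shortest such chain. Choose $R_i$ over $C_i$ and $R'_i$ over $C_{i+1}$ with the same multiplier, different from $p$, and put $R_m=P_2$, $R'_m=P_1$. By minimality the ovals are distinct, and each $C_i$ carries two distinct marked points $\pi R'_{i-1}$ and $\pi R_i$, with indices modulo $m$. Put
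$$
Z=\sum_{i=1}^m(R_i+\sigma R_i+R'_i+\sigma R'_i).
$$
In all other cases put $m=0$ and $Z=0$.

For a pairing of $L$ with $\sigma^*L$ we write $\langle s,s'\rangle$ for the product whose value at $P$ is formed from $s(P)$ and $s'(\sigma P)$.

\begin{lemma}\label{selfdual}
There are a quaternionic bundle $L$ and an isomorphism $L\otimes\sigma^*L\to K_S(2\infty_++2\infty_-+Z)$ with
\begin{equation}\label{pair}
\sigma^*\langle s,s'\rangle=-\langle s',s\rangle,\qquad
\langle Js,Js'\rangle=-\overline{\rho^*\langle s,s'\rangle},
\end{equation}
together with $J$-invariant gluing conditions at the pairs $(R_i,R'_i)$ and $(\sigma R_i,\sigma R'_i)$ under which the residues of $\langle s,s'\rangle$ cancel at each pair.
\end{lemma}

{\sl Proof.} Let $N$ be the line bundle on $C$ whose local sections are the $\sigma$-odd differentials with poles bounded by $2\infty_++2\infty_-+Z$. An odd differential has even order at a fixed point of $\sigma$, so $\pi^*N=K_S(2\infty_++2\infty_-+Z)$. Give $N$ the real structure $\omega\mapsto-\overline{\rho^*\omega}$. The norm ${\rm Nm}\,L$ of a quaternionic bundle has fibres $L_P\otimes L_{\sigma P}$ and the real structure $J\otimes J$. A pairing with (\ref{pair}) is the same as a real isomorphism ${\rm Nm}\,L\to N$.

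Start with any quaternionic bundle $L_0$. Take a real point of $C$ and one of its preimages $P$. Orient the real line in ${\rm Nm}\,L_0$ by $iv\otimes Jv$, where $v$ is in the fibre at $P$. Since $J^2=-1$, the other preimage gives the opposite orientation. A real element of $N$ is a real covector along the $\tau$-fixed curve through $P$, and we orient these by lifting a fixed direction on the oval. Since the differentials are odd, the other preimage again gives the opposite orientation. This second orientation also flips at the marked points, but each oval has an even number of them. Hence the real part of $N\otimes({\rm Nm}\,L_0)^{-1}$ is orientable over every oval.

By the Stone--Weierstrass theorem, continuous real sections over the ovals are uniform limits of real meromorphic sections. So this bundle has a real meromorphic section with neither zeros nor poles on the ovals, and with any prescribed sign on each oval. Its divisor has the form $\pi(Y+\rho Y)$, and it gives a real isomorphism ${\rm Nm}\,L\to N$ for $L=L_0(Y+\rho Y)$.

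The real covectors $i\langle v,Jv\rangle$ now orient the $\tau$-fixed curves outside $Z$. This orientation is $\sigma$-invariant and reverses at each point $R$ of $Z$. It points away from $R$ exactly when the Hermitian form $h_R(v)={\rm Res}_R\,i\langle v,Jv\rangle$ is positive. Each $C_i$ thus has one source and one sink, and we choose the signs so that $h_{R_i}>0$ and $h_{R'_i}<0$. Take $c_i:L_{R_i}\to L_{R'_i}$ with $h_{R'_i}(c_iv)=-h_{R_i}(v)$, and use $Jc_iJ^{-1}$ at the other pair. The residues cancel at $(R_i,R'_i)$ by polarization, and at $(\sigma R_i,\sigma R'_i)$ by (\ref{pair}). $\Box$

We have $\deg L=g+1+2m$ and $n_0=2m$, so the index of ${\cal P}$ is two. Choose $e_+$ on the whole end, scaled so that $\langle e_+,e_+\rangle=(1+o(1))\,d\lambda$, and put $e_\kappa=(d\xi_\kappa/\langle e_+,e_+\rangle)^{1/2}e_+$, with matching roots for $\pm\kappa$. Then
$$
\langle e_\kappa,e_{-\kappa}\rangle=d\xi_\kappa,\qquad \langle e'_\kappa,e'_{-\kappa}\rangle=-d\eta_\kappa=-t_\kappa\,d\xi_\kappa/\xi_\kappa^2 .
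$$
Put $u_\kappa=\sqrt{t_\kappa}\,e^{i\delta_\kappa}$ with real $\delta_{-\kappa}=-\delta_\kappa$. Then $u_\kappa u_{-\kappa}=t_\kappa$, so the pairing is compatible with (\ref{plumb}) and passes to ${\cal L}$. It is holomorphic if $\sigma^*\alpha=-\alpha$.

Let ${\cal A}^-$ be the space of continuous $(0,1)$-forms on the four disjoint discs $O,\rho O,\sigma O,\tau O$ with $\rho^*\alpha=\bar\alpha$ and $\sigma^*\alpha=-\alpha$. Let ${\cal B}$ be its product with the Hilbert space of sequences $\delta$ with the norm $\|\delta\|^2=\sum|\kappa|^{-4}\delta_\kappa^2$. The points of ${\cal B}$ are our {\it self-dual data}. The operator ${\cal P}$ depends smoothly on them because $t_\kappa$ decreases rapidly.

Since $\ell_z$ is odd, the exponentials cancel in a product of two sections with the same $z$. We shall apply the Stokes formula to such products on the compact parts bounded by large contours. The poles at $Z$ do not contribute if both sections satisfy the gluing conditions.

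\begin{proposition}\label{real}
The potential of a regular self-dual datum is real.
\end{proposition}

{\sl Proof.} By (\ref{expand}), the differential $\langle\psi_1,\psi_2\rangle$ equals $(U+o(1))\,da/a$ on $E_+$ and $-(\bar U+o(1))\,db/b$ on $E_-$. The residue theorem gives $U=\bar U$. $\Box$

\subsection{The phases of the handles}

For far $\kappa$ with $t_\kappa>0$ put $w_\kappa=e^{i\delta_\kappa}\varepsilon_{-\kappa}(z)$. There are infinitely many such $\kappa$. We say that a datum is {\it locked} at $z$ if $w_\kappa^4\to1$ as $\kappa\to\infty$.

\begin{lemma}\label{unlock}
Let $z(\cdot)$ be a smooth function on a nonempty open subset of ${\cal B}$. Then some datum in this subset is not locked at the corresponding point $z(\cdot)$.
\end{lemma}

{\sl Proof.} Otherwise, by the Baire theorem, one of the closed sets defined by $|w_\kappa^4-1|\le1/2$ for all $|\kappa|\ge n$ has an interior point. Change $\delta_{\pm\kappa}$ at this point by $\pm\pi/4$ for one large $\kappa$. The datum, and hence $z$, moves by $O(|\kappa|^{-2})$. So $\varepsilon_{-\kappa}(z)$ changes by $o(1)$ and $w_\kappa^4$ almost changes sign, a contradiction. $\Box$

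Say that a section $s$ of ${\cal L}$, holomorphic outside the core, has {\it order} $j$ if $a^je^{-\ell_z}s/e_+\to s^+$ and $b^je^{-\ell_z}s/e_-\to s^-$ with $(s^+,s^-)\ne0$.

\begin{lemma}\label{lock}
1) If $s_1$ and $s_2$ have orders of the same parity and the function $s_1/s_2$ is $\sigma$-odd, then the datum is locked at $z$.

2) If the datum is regular and $\psi_2/\psi_1$ is $\sigma$-even, then it is locked at $z$.
\end{lemma}

{\sl Proof.} On a waist use the coordinate $v=\sqrt{t_\kappa}\,w_\kappa/\xi$, so that $|v|=1$. The involution $\sigma$ sends $v$ to the point $-\bar w_\kappa^2v$ of the opposite waist. Pass to a subsequence with $\bar w_\kappa^2\to\zeta$ and $\kappa/\bar\kappa\to\epsilon$. By (\ref{laurent}), a section of order $j$ satisfies $\kappa^jf/e_\kappa\to s^++\epsilon^js^-v$ on the waist.

In 1) we obtain nonzero linear functions $l_i(v)=x_i+y_iv$ with
$$
l_1(v)l_2(-\zeta v)+l_2(v)l_1(-\zeta v)=0 .
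$$
Thus $x_1x_2=y_1y_2=(1-\zeta)(x_1y_2+x_2y_1)=0$, which forces $\zeta=1$. In 2) we have $\psi_2/\psi_1\to v$, so $\zeta=-1$. $\Box$

\subsection{Regularity}

Note that the functional $\dot\alpha\mapsto\int\dot\alpha\wedge\langle s,s'\rangle$ on ${\cal A}^-$ depends only on the odd differential
$$
s\cdot s'=\langle s,s'\rangle+\langle s',s\rangle ,
$$
and that linearly independent odd differentials give linearly independent functionals. For nonzero sections, $s\cdot s'=0$ means that $s/s'$ is odd.

\begin{proposition}\label{regular}
The regular data form an open dense subset of ${\cal B}$.
\end{proposition}

{\sl Proof.} The set is open because $H_0(z+\gamma)=\mu(\gamma)H_0(z)$ and $T$ is compact.

Let $V=H_0(z)$ have dimension $n\ge2$ at some point of $\C\times{\cal B}$, and let $M$ be the reduction of ${\cal P}_0$ at this point. If $dM(\dot\alpha)=0$, then $\dot\alpha s$ lies in the range of ${\cal P}_0$ for every $s\in V$. Multiplying a preimage by $s'\in V$ and applying the Stokes formula, we get $\int\dot\alpha\wedge\langle s,s'\rangle=0$. So the rank of $dM$ is at least the dimension of the span of $V\cdot V$. The quadratic map $s\mapsto s\cdot s$ has no nontrivial zeros, so this dimension is at least $n\ge2$.

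Hence the nearby points with an $n$-dimensional kernel, which are the zeros of $M$, lie in a submanifold of codimension two given by two real components of $M$. Its projection to ${\cal B}$ is Fredholm of index zero, and the critical values are meagre. Near a regular point the submanifold is the graph of a smooth function $z(\cdot)$, and $d_zM\ne0$ on it. It suffices to show that $M$ cannot vanish on an open part of such a graph.

Suppose that it does, and consider any point of this part. There $dM$ has rank two. So $n=2$, and the map ${\rm Sym}^2V\to V\cdot V$ has a kernel. Every element of ${\rm Sym}^2V$ is a product, so $s_1/s_2$ is odd for some nonzero $s_1,s_2\in V$.

We claim that these sections have order one. Otherwise, by $J$-invariance, $f=e^{-\ell_z}\psi$ is $O(a^{-2})$ on $E_+$ and $O(b^{-2})$ on $E_-$ for every $\psi\in V$. Keep $\psi$ fixed and vary $z$. The section $s(z)$ constructed from it in Proposition \ref{fred} satisfies ${\cal P}(z)s(z)=0$ off $\infty_\pm$. Its derivative $\dot s$ tends to zero at $\infty_\pm$, because $\dot f=-\dot\ell f$ does. So $\dot s$ lies in the domain of ${\cal P}_0$ and $\dot{\cal P}s=-{\cal P}_0\dot s$. This says that $d_zM=0$, which is false.

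By Lemma \ref{lock} every datum on this part of the graph is locked. This contradicts Lemma \ref{unlock}. $\Box$

Together with Propositions \ref{BA} and \ref{real}, Theorem 1 and \cite[Proposition 4]{T}, this proves

\begin{theorem}
A curve of infinite genus in $X$ is the spectrum of an operator (\ref{dirac}) with a smooth real potential if and only if it is admissible and symmetric.
\end{theorem}

\section{The spectra of tori in three-space}

Fix a closing point $p$ and a regular self-dual datum. In case c) all points over $p$ are glued, and in cases a) and b) there are no glued points.

\subsection{The periods}

For a point $Q$ over $p$ and a nonzero functional $l$ on $L_Q$, the function $\varphi=l(\psi)$ is a Floquet function with multiplier $p$. The function $J\varphi$ arises in the same way from $\rho Q$. We compute the periods by means of the Cauchy--Baker--Akhiezer kernel of Grinevich and Orlov \cite{GO}.

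Let $\Omega(z)$ be a section which satisfies all conditions defining $H_0(z)$ except for a defect at $\sigma Q$ that does not depend on $z$. If $Q$ is not glued, the defect is a simple pole with a given principal part. If $Q$ is glued, it is a given jump in the gluing condition. Such a section exists and is unique because ${\cal P}_0$ is invertible. Choose the defect so that the sum of the residues of $\langle\Omega,s\rangle$ is $l(s)$ for every $s\in H(z)$.

\begin{lemma}\label{kernel}
We have $d_z\Omega=\theta(\varphi,\psi)$ and $\Omega(z+\gamma)=\mu(\gamma)p(\gamma)\Omega(z)$.
\end{lemma}

{\sl Proof.} Let $e^{-\ell_z}\Omega$ begin with $(c_1/a)e_+$ and $(c_2/b)e_-$. The derivatives of $\Omega$ in $z$ and $\bar z$ have no defect, so they equal $c_1\psi_1$ and $c_2\psi_2$. The residue theorem for $\langle\Omega,\psi_j\rangle$ gives $c_1=l(\psi_1)$ and $c_2=-l(\psi_2)$. The second identity follows from uniqueness. $\Box$

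By linearity the lemma extends to sums of such functionals. It shows that $\varphi\not\equiv0$ whenever the total defect is nonzero. It also gives
\begin{equation}\label{period}
\int_z^{z+\gamma}\theta\big(\varphi,\psi(P)\big)=\big(\mu_P(\gamma)p(\gamma)-1\big)\,\Omega(z,P).
\end{equation}
Let $P$ lie over $p$. The right-hand side vanishes unless $\Omega$ has a pole at $P$, that is, unless $P=\sigma Q$ is not glued. In that case it is a nonzero multiple of $d\log\mu(\gamma)$ at $P$, with a factor that does not depend on $\gamma$ or on the point of ${\cal B}$.

\begin{proposition}\label{closed}
There is a functional $l$ on the sum of the fibres over $p$ such that $\varphi=l(\psi)$ is a closed spinor for every regular datum in ${\cal B}$.
\end{proposition}

{\sl Proof.} In case c) there are no poles, and any nonzero functional at $P_1$ will do. Consider cases a) and b). If there is a point $P$ over $p$ with $d\mu(P)=0$ or with $\sigma P\ne P,\rho P$, then by (\ref{period}) any nonzero functional at $P$ will do.

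Otherwise all branches are smooth and fall into $\sigma$-invariant pairs $\{Q_j,\rho Q_j\}$, $j=1,\dots,n$, where $2n={\rm mult}_p\Gamma$. Let $v_j\in{\rm Hom}(\Lambda,\C)=\C^2$ be a nonzero tangent vector to the branch at $Q_j$. In case a) there are at least three of these vectors. In case b) the two vectors are proportional, after replacing $Q_2$ by $\rho Q_2$ if necessary. So there is a nontrivial relation $\sum c_jv_j=0$.

Let $A_j:\Lambda\to\R^3$ be the period map of the surface (\ref{weier}) given by a functional at $Q_j$. By (\ref{period}), one of the two forms in (\ref{weier}) has no periods, and the periods of the other are a nonzero multiple of $v_j$. Hence $|A_j\gamma|$ is a positive constant times $|v_j(\gamma)|$. Using the rotations and scalings from 2.2, we find a functional on the fibres at $Q_j$ and $\rho Q_j$ for which $A_j=c_jv_j$, with values in $\C\subset\R^3$.

Let $l$ be the sum of these functionals. By (\ref{period}) there are no cross terms between different pairs, so the period map is $\sum A_j=0$. $\Box$

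\subsection{Branch points}

\begin{proposition}\label{immersed}
For all regular data outside a meagre subset of ${\cal B}$ the spinor $\varphi$ has no zeros.
\end{proposition}

{\sl Proof.} By Carleman's unique continuation theorem a zero $z_0$ has a finite order $k$. By the Dirac equation the leading term of $\varphi$ is $(c_1(z-z_0)^k,c_2(\bar z-\bar z_0)^k)$. So one of the equations $\partial^{k-1}\varphi_1=0$, $\db^{k-1}\varphi_2=0$ defines locally the graph of a smooth function $z(\cdot)$ on ${\cal B}$. The nearby zeros of order $k$ form a closed subset of this graph, and it suffices to show that this subset has no interior.

Suppose that $\varphi$ has a zero of order $k$ along an open part of the graph, and consider any point of this part. Differentiating $\varphi(z(\cdot))=0$, we see that the derivative $d_\alpha\varphi$ at fixed $z$ has rank at most two, and that it vanishes if $k\ge2$.

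The variation $\dot\psi_j$ has zero values at $\infty_\pm$ and satisfies $(\db+\alpha)\dot\psi_j=-\dot\alpha\psi_j$. The Stokes formula for $\langle\Omega,\dot\psi_j\rangle$ shows that $\dot\varphi_j$ is a nonzero constant times $\int\dot\alpha\wedge\langle\Omega,\psi_j\rangle$. The same holds for $J\varphi$ and its kernel $\Omega'$. Let $W$ be the plane spanned by $\Omega$ and $\Omega'$. It follows that the real rank of $d_\alpha\varphi$ equals the complex rank of
$$
W\otimes H(z)\to W\cdot H(z).
$$

If $k\ge2$, this map is zero. Then $\psi_1/\Omega$ and $\psi_2/\Omega$ are odd, so $\psi_2/\psi_1$ is even.

If $k=1$, its kernel has dimension at least two and therefore contains a nonzero decomposable tensor $\Omega_0\otimes\psi_0$. So $\Omega_0/\psi_0$ is odd. The section $\psi_0$ has order zero. The section $\Omega_0$ belongs to a nontrivial combination $\phi$ of $\varphi$ and $J\varphi$, and $\phi$ also has a simple zero. Put $h=e^{-\ell_z}\Omega_0/e_+$ and $f=e^{-\ell_z}\psi_1/e_+$. By Lemma \ref{kernel}, $ah+\partial h=\phi_1f$ on $E_+$. At the zero this gives
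$$
a^2h=-a\,\partial h=\partial^2h-f\,\partial\phi_1\to-\partial\phi_1 .
$$
In the same way the limit at $\infty_-$ is $\db\phi_2$. Thus $\Omega_0$ has order two.

In both cases Lemma \ref{lock} shows that the datum is locked, which contradicts Lemma \ref{unlock}. $\Box$

\subsection{The characterization}

\begin{theorem}
The spectrum of any smooth conformal immersion $T\to\R^3$ is admissible and symmetric and has a closing point. Conversely, every admissible symmetric curve of infinite genus with a closing point $p$ is the spectrum of a smooth conformal immersion $T\to\R^3$ whose spinor has multiplier $p$.
\end{theorem}

{\sl Proof.} The first statement follows from Theorem 1 and Proposition \ref{necessary}. For the second, Propositions \ref{regular}, \ref{closed} and \ref{immersed} give a regular self-dual datum with a closed spinor without zeros. By Propositions \ref{BA} and \ref{real} its potential is smooth and real and has the spectrum $\Gamma$. The formulas (\ref{weier}) give the immersion. $\Box$

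By (\ref{energy}), the tori in Theorems 3 and 5 have the Willmore energy ${\cal W}(\Gamma)$. Proposition \ref{necessary} allows the spinor to have zeros, and so we obtain

\begin{corollary}
Let a branched torus in $\R^3$ be given by a closed spinor with a smooth potential, and let its spectrum have infinite genus. Then there is an immersed torus in $\R^3$ with the same conformal class, spin structure, spectrum and Willmore energy.
\end{corollary}

By Theorem 3, lower bounds for the energy of tori in $S^4$ with irreducible spectra are equivalent to inequalities for complex curves. For instance, Ni and Wang \cite{NW}, extending the theorem of Marques and Neves \cite{MN}, proved that every immersed torus in $S^n$ has Willmore energy at least $2\pi^2$. This gives

\begin{corollary}
An irreducible admissible curve with a real point of multiplicity at least four satisfies ${\cal W}(\Gamma)\ge2\pi^2$.
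\end{corollary}

\begin{thebibliography}{99}

\bibitem{BHH} I. Biswas, J. Huisman, J. Hurtubise, The moduli space of stable vector bundles over a real algebraic curve, Math. Ann. 347 (2010), 201--233.

\bibitem{BLPP} C. Bohle, K. Leschke, F. Pedit, U. Pinkall, Conformal maps from a 2-torus to the 4-sphere, J. Reine Angew. Math. 671 (2012), 1--30.

\bibitem{BPP} C. Bohle, F. Pedit, U. Pinkall, The spectral curve of a quaternionic holomorphic line bundle over a 2-torus, Manuscripta Math. 130 (2009), 311--352.

\bibitem{FKT} J. Feldman, H. Kn\"orrer, E. Trubowitz, Riemann Surfaces of Infinite Genus, CRM Monograph Series 20, AMS, 2003.

\bibitem{FLPP} D. Ferus, K. Leschke, F. Pedit, U. Pinkall, Quaternionic holomorphic geometry: Pl\"ucker formula, Dirac eigenvalue estimates and energy estimates of harmonic 2-tori, Invent. Math. 146 (2001), 507--593.

\bibitem{GO} P.G. Grinevich, A.Yu. Orlov, Virasoro action on Riemann surfaces, Grassmannians, $\det\db_j$ and Segal--Wilson $\tau$-function, in: Problems of Modern Quantum Field Theory, Springer, 1989, 86--106.

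\bibitem{GS} P.G. Grinevich, M.U. Schmidt, Conformal invariant functionals of immersions of tori into $\R^3$, J. Geom. Phys. 26 (1998), 51--78.

\bibitem{Kr} I.M. Krichever, Spectral theory of two-dimensional periodic operators and its applications, Russian Math. Surveys 44:2 (1989), 145--225.

\bibitem{MO} V.A. Marchenko, I.V. Ostrovskii, A characterization of the spectrum of Hill's operator, Math. USSR-Sb. 26 (1975), 493--554.

\bibitem{MN} F.C. Marques, A. Neves, Min-max theory and the Willmore conjecture, Ann. of Math. 179 (2014), 683--782.

\bibitem{NW} R. Ni, P. Wang, The Willmore conjecture for 2-tori in the $n$-sphere, arXiv:2612.14351.

\bibitem{S} M.U. Schmidt, A proof of the Willmore conjecture, arXiv:math/0203224.

\bibitem{Sm} S. Smale, An infinite dimensional version of Sard's theorem, Amer. J. Math. 87 (1965), 861--866.

\bibitem{T} I.A. Taimanov, Dirac operators and conformal invariants of tori in 3-space, arXiv:math/0005223.

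\bibitem{T2} I.A. Taimanov, Two-dimensional Dirac operator and surface theory, arXiv:math/0512543.

\bibitem{T3} I.A. Taimanov, The Weierstrass representation of closed surfaces in $\R^3$, Funct. Anal. Appl. 32 (1998), 258--267.

\bibitem{T4} I.A. Taimanov, Finite gap theory of the Clifford torus, arXiv:math-ph/0312059.

\bibitem{VN} A.P. Veselov, S.P. Novikov, Finite-zone, two-dimensional, potential Schr\"odinger operators. Explicit formulas and evolution equations, Soviet Math. Dokl. 30 (1984), 588--591.

\end{thebibliography}
\end{document}
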